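# SEMISTABLE ABELIAN VARIETIES OVER QUADRATIC FIELDS: SHARP NON-EXISTENCE RESULTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The torsion points of an abelian variety with little bad reduction generate fields with little ramification, and such fields are scarce. In this way Fontaine [Fo] showed that no non-zero abelian variety over $\mathbb Q$, $\mathbb Q(\sqrt{-3})$, $\mathbb Q(i)$ or $\mathbb Q(\sqrt5)$ has everywhere good reduction. Brumer and Kramer [BK1] ruled out semistable abelian varieties over $\mathbb Q$ with one bad prime $p\le7$. Schoof [Sc2] added $p=13$, which completes the list of such primes. Calegari [Ca] treated the sets $\{2,3\}$ and $\{2,5\}$ under the generalized Riemann hypothesis (GRH). See [CG] for later work over $\mathbb Q$. Over larger fields, the results of this kind known to us concern everywhere good reduction [Sc1, Sc3, Ve, BK2]. In particular, Schoof [Sc3] excludes it over the real quadratic fields of discriminant at most $21$.

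Here we allow semistable bad reduction over a quadratic field $K$ of discriminant $D$. Let $\mathfrak n$ be a squarefree ideal of norm $N$. We prove (Theorem 4.4) that *there is no non-zero semistable abelian variety over $K$ with good reduction outside $\mathfrak n$ in the following cases:*

- $K=\mathbb Q(\sqrt{-3})$ *and* $N<73$;
- $K=\mathbb Q(i)$ *and* $N<65$;
- $K$ *is real and* $(D,N)$ *appears in Table 1, with GRH assumed for the starred entries only.*

| $D$ | $N$ |
|---|---|
| 5 | 1, 4, 5, 9, 11, 19, 20, 29, 44\*, 59\* |
| 8 | 1, 2, 7, 14, 23\* |
| 12 | 1, 2, 3, 6, 11\*, 23\* |
| 13 | 1, 3 |
| 17 | 1, 2 |
| 21 | 1, 3\*, 5\* |

TABLE 1. Real quadratic fields

The bounds $73$ and $65$ are optimal, and *Table 1 is complete*: for every other real quadratic field and squarefree ideal, such a variety exists (Theorem 5.1). We have not been able to remove GRH from the seven starred entries. They are the ones with $D^2N>980$, where the unconditional discriminant bound (3.7) gives no information.

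By base change, either imaginary case contains the main theorem of [BK1]. For example, $2,3,5,7$ give $N=2,9,25,49$ over $\mathbb Q(i)$. Calegari's two sets give $N=18$ and $50$.

The proof uses only the $2$-adic Tate module, even when the reduction over $2$ is bad. We first show that the $2$-division field has $2$-power degree. Fontaine's bound can be approached only when wild inertia is large, and this forces the Galois group to be too large for the discriminant bounds. We then compare two quantities: the dimension of the representation generated by a vector fixed by inertia at $2$, and the index of that inertia group in a finite $2$-group. In our range the index is at most $4$.

Several ingredients have earlier sources. Lemma 4.2(b) is a form of the argument of [BK1] with a single prime over $p$ in the division field. The importance of square classes that become trivial over $2$ is Schoof's observation [Sc1, Sc2]. Modules generated by inertia-fixed vectors appear in [Ca], and the first case of Proposition 3.10 is close to results in [BK2, §2].

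We call $(K,\mathfrak n)$, or $(D,N)$, *listed* if it is one of the pairs above. All eight fields have class number one. The listed ideals are closed under passage to divisors, and so are the unstarred ones. We write $\lambda$ for a prime of $K$ over $2$ and $e$ for its ramification index. It is unique unless $D=17$, in which case we choose $\lambda=\mathfrak n$ if $\mathfrak n\ne(1)$. The root discriminant of a number field $L$ is $\delta_L$, and $\mathrm N$ denotes the norm to $\mathbb Q$ or $\mathbb Q_2$. We freely replace $\mathfrak n$ by its conjugate.

## 2. Local estimates

Let $k=K_\lambda$, with uniformizer $\varpi$. Ramification groups are numbered as in [Se1, Ch. IV]. Call a finite Galois extension $L/k$ with group $G$ *flat* if $G^u=1$ for $u>2e-1$. Call it *semistable* if $L\subset L_1(\sqrt\varpi)$ for some flat $L_1$. Both classes are closed under composita and Galois subextensions.

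The conductor exponent of $k(\sqrt a)$ is $2e+1$ if $a$ has odd valuation. Otherwise it is even and at most $2e$. Thus $k(\sqrt a)$ is always semistable, and it is flat exactly when $a$ has even valuation. By [Fo, Thm. A], the points of a finite flat commutative group scheme over $\mathcal O_k$ killed by $2$ generate a flat extension.

**Lemma 2.1.** *If $A/k$ has semistable reduction, then $k(A[2])/k$ is semistable.*

**Proof.** We follow Raynaud's decomposition of 1-motives [Ra, §4]. After a harmless unramified extension, $A$ is the rigid analytic quotient of a semi-abelian scheme $\mathcal G/\mathcal O_k$, with split torus $\mathcal T$, by a lattice $u:Y\to\mathcal G(k)$. Then $A[2]$ is the group of pairs $(g,y)$ with $2g=u(y)$, modulo the pairs $(u(y),2y)$.

Write $u=u_1+u_2$, where $u_1$ takes values in $\mathcal G(\mathcal O_k)$ and each $u_2(y)$ is a cocharacter of $\mathcal T$ evaluated at $\varpi$. Evaluation at $\sqrt\varpi$ gives $u_3$ with $2u_3=u_2$. Over $k(\sqrt\varpi)$, the map $(g,y)\mapsto(g-u_3(y),y)$ identifies $A[2]$ with the $2$-torsion of the 1-motive $u_1$. The latter is finite and flat over $\mathcal O_k$. ∎

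For semistable $L/k$, put
$$s=s(L/k)=\frac1e\int_{-1}^{2e-1}\frac{du}{|G^u|}.$$
The group $G^u$ has order at most $2$ for $u>2e-1$ and is trivial for $u>2e$. With $v(2)=1$, the different has valuation $\frac1e\int_{-1}^\infty(1-|G^u|^{-1})\,du$. Hence
$$v(\mathfrak D_{L/k})\le 2-s+\frac1{2e},\qquad\text{and}\quad v(\mathfrak D_{L/k})=2-s\ \text{ if $L/k$ is flat}.\tag{2.2}$$

**Lemma 2.3.** *Let $L/k$ be semistable, with inertia group $\mathcal I$ and wild inertia of order $w$.*

(a) *$G^{2e-1}$ is elementary abelian.*

(b) *$s>1/w$, and $s>3/(2w)$ if $e=2$.*

(c) *If $\mathcal I$ is a $2$-group, then $s\ge2/|\mathcal I|$. If moreover $\mathcal I$ is not elementary abelian, then $e=2$ and $s\ge3/|\mathcal I|$.*

(d) *If $\mathcal I\simeq A_4$, then $s>1/2$.*

**Proof.** For flat extensions, $G^{2e-1}$ is trivial or is the last non-trivial ramification group, so (a) holds. The general case follows by embedding $\mathrm{Gal}(L_1(\sqrt\varpi)/k)$ in $\mathrm{Gal}(L_1/k)\times\mathbb Z/2$. Part (b) and the first claim of (c) are immediate from the definition.

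If $\mathcal I$ is a $2$-group other than $G^{2e-1}$, some quadratic character of $\mathcal I$ is trivial on $G^{2e-1}$. Its break is a positive odd integer less than $2e-1$. So $e=2$ and $|G^u|\le|\mathcal I|/2$ for $u>1$, which proves (c).

In (d), wild inertia has a single lower break $j$. It is prime to $3$, because tame inertia acts on $G_j/G_{j+1}$ by the $j$-th power of the tame character. The upper break $j/3$ is at most $2e-1$, hence at most $2e-\frac43$. Therefore $es\ge\frac1{12}+\frac14(2e-\frac43)+\frac13>\frac e2$. ∎

**Lemma 2.4.** *Let $\mathcal M/\mathcal O_k$ be a connected finite flat group scheme of order $4$, killed by $2$, whose points generate a quadratic extension. The conductor exponent of that extension is less than $2e$.*

**Proof.** The Cartier dual $\mathcal M^\vee$ has the same field of points. It has a closed flat subgroup $C$ of order $2$, and $C^\vee$ is connected. By [TO], $C=\operatorname{Spec}\mathcal O_k[x]/(x^2-cx)$ with $v(c)<v(2)$. The fibre of $\mathcal M^\vee$ over the non-zero point of $\mathcal M^\vee/C$ is a $C$-torsor, so it has discriminant $(c^2)$. Its coordinate ring is an order in the quadratic extension. ∎

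We shall use two elementary facts about units $a$ of $k$.

(S1) If $\mathrm N\lambda=4$, the norm induces an isomorphism $\mathcal O_k^\times/\pm\mathcal O_k^{\times2}\simeq(\mathbb Z/8)^\times$. The extension $k(\sqrt{-1})$ is ramified. If $k(\sqrt a)$ is unramified of degree $2$, then $\mathrm Na\equiv5\pmod8$.

(S2) If $e=2$, then $k(\sqrt a)$ has conductor exponent less than $4$ exactly when $a\equiv1\pmod2$. Also, $a$ is a square exactly when it is congruent modulo $4\varpi$ to $1$ or $(1+\varpi)^2$. The latter class is $-1$, $3+2\sqrt2$, $3$ for $D=-4,8,12$, respectively.

## 3. Restricting the 2-division field

Fix a listed pair $(K,\mathfrak n)$. A finite Galois extension $L/K$ is *admissible* if:

(L1) it is unramified at the finite primes not dividing $2\mathfrak n$;

(L2) its ramification degree at each odd prime is at most $2$;

(L3) at each prime over $2$ it is semistable, and it is flat if that prime does not divide $\mathfrak n$.

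Composita and Galois subextensions of admissible extensions are admissible. Most of this section is devoted to the following statement.

**Proposition 3.1.** *Assume GRH if the pair is starred. Then the degree of every admissible extension is a power of $2$.*

Let $\Sigma\subset K^\times/K^{\times2}$ be generated by the units and by generators of the primes dividing $\mathfrak n$. Then $K(\sqrt a)$ is admissible exactly when $a\in\Sigma$. We represent classes by squarefree integers of $K$.

**Lemma 3.2.** *The group of an admissible $2$-extension is generated by involutions.*

**Proof.** Otherwise, all involutions fix some quadratic subextension $K(\sqrt a)$. It is unramified at the odd and the infinite places. By Lemma 2.3(a), its conductor exponents over $2$ are less than $2e$. If $e=1$, this contradicts class number one. If $e=2$, then $a$ is a unit positive at all real places, so its class is that of $i$ or $2+\sqrt3$. This contradicts (S2). ∎

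**Lemma 3.3.** *The map $\Sigma\to K_\lambda^\times/K_\lambda^{\times2}$ is injective, except when $D=21$ or $(D,N)$ is one of*
$$(-3,25),\ (-3,49),\ (-3,57),\ (-4,41),\ (-4,49),\ (5,9),\ (12,23).$$
*In these exceptional cases the kernel has order $2$. It is generated by $-3$ if $D=21$, and otherwise by a generator of $\mathfrak n$.*

**Proof.** Elements of the kernel are prime to $2$. If $\mathrm N\lambda=4$, then by (S1) we need only find the classes other than $\pm1$ with norm $1$ modulo $8$. They are as stated. Note that the fundamental unit has norm $-1$ for $D=5,13$, and lies in the class of $3$ for $D=21$.

For $D=-4$, the elements congruent to $1$ modulo $4+4i$ and of norm less than $65$ are $1$, $5\pm4i$, $-7$ and the squares $-3\pm4i$.

For $D=8$, the non-trivial classes congruent to $1$ modulo $2$ are among $-1$, $\pm(1+2\sqrt2)$, $\pm(3+4\sqrt2)$. None is a local square, by (S2).

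For $D=12$, the units $-1$ and $2+\sqrt3$ are locally independent by (S2), and they have norm $1$. The elements $\sqrt3$ and $1+2\sqrt3$ have norm $5$ modulo $8$. The element $-13-8\sqrt3$, of norm $-23$, is a local square.

For $D=17$, the unit $4+\sqrt{17}$ is $\pm3$ modulo $8$ in $\mathbb Z_2$. ∎

We turn to discriminants. Put $X=D^2N$. For admissible $L$, let $s$ be the mean of the invariants of §2 at the primes of $K$ over $2$. By (2.2) and (L2),
$$\delta_L\le4X^{1/4}\,2^{-s}.\tag{3.4}$$

For lower bounds we use the explicit formula in Poitou's form [Po], with Tartar's function $f(x)=g(tx)^2$, where $g(x)=3(\sin x-x\cos x)/x^3$ and $t>0$. For any number field $E$ of degree $n$ with $r_1$ real places,
$$\begin{aligned}\log|d_E|\ge{}&n\Big(\gamma+\log4\pi-\int_0^\infty\frac{1-f(x)}{\sinh x}dx\Big)+r_1\int_0^\infty\frac{f(x)\,dx}{1+\cosh x}-\frac{12\pi}{5t}\\&+4\sum_{\mathfrak P}\sum_{j\ge1}\frac{\log\mathrm N\mathfrak P}{1+\mathrm N\mathfrak P^j}\,f(j\log\mathrm N\mathfrak P).\end{aligned}\tag{3.5}$$
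For $t=6/5$, the two integrals are approximately $0.5941$ and $0.6052$. Rounding down gives
$$\log|d_E|\ge2.513\,n+0.6\,r_1-6.284+\sum_{\mathfrak P}c(\mathrm N\mathfrak P),\tag{3.6}$$
where $c(q)=1.20,\ 0.86,\ 0.64,\ 0.48,\ 0.29,\ 0.11$ for $q=2,3,4,5,7,11$, and $c(q)=0$ otherwise. If instead we use $1-f(x)\le t^2x^2/5$ and optimize $t$, we obtain Poitou's bound
$$\log\delta_E\ge\gamma+\log4\pi-6.8605\,n^{-2/3}.\tag{3.7}$$
Under GRH, Odlyzko's tables [Od] give
$$\delta_E>20,\ 24,\ 27.5,\ 29,\ 31\quad\text{for}\quad n\ge120,\ 280,\ 720,\ 1000,\ 2400,\tag{3.8}$$
respectively. This is our only use of GRH.

**Lemma 3.9.** *Let $p$ be an odd prime. No admissible extension is cyclic of degree $p$ or dihedral of degree $2p$.*

**Proof.** A cyclic extension of this kind would be tame and unramified outside $2$. There is none, because $K$ has class number one and its units generate the multiplicative groups of the residue fields over $2$.

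Suppose $L/K$ is dihedral. Let $F=K(\sqrt a)$ be its quadratic subextension, put $N'=|\mathrm Na|$, and let $E$ be a subextension of degree $p$. Then $|d_E|=|D|^p(\mathrm N\mathfrak f)^{(p-1)/2}$, where $\mathfrak f$ is the common Artin conductor of the two-dimensional irreducible representations. The odd part of $\mathfrak f$ is that of $(a)$.

A real place of $K$ gives $p$ real places of $E$ if $a>0$ there, and one otherwise. A prime of $K$ with inertia group of order $2$ has $(p+1)/2$ primes of relative degree one above it in $E$. A prime unramified in $L$ and inert in $F$ has one.

At a prime $\lambda$ over $2$, inertia has order $1$, $2$ or $p$. If the order is $2$, the exponent of $\lambda$ in $\mathfrak f$ is at most its exponent in $(4a)$. If the order is $p$, which we call the *tame case*, the exponent is $2$ and $E$ has one prime of norm $\mathrm N\lambda$ above $\lambda$. The action of Frobenius on inertia leaves three possibilities in the tame case:

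- $\mathrm N\lambda=2$ and $p=3$;
- $\mathrm N\lambda=4$, $p=3$, and $a$ lies in the kernel described in Lemma 3.3;
- $\mathrm N\lambda=4$, $p=5$, and $\lambda$ is inert in $F$.

In the last of these, (3.6) gives $|D|^5N'^2\ge\exp(13.94+0.6r_1)$, and $\mathrm Na\equiv5\pmod 8$ by (S1). For $r_1=0$, $r_1=2$ and $r_1\ge6$, the left side is at most $3^5\cdot61^2$, $5^5\cdot29^2$ and $21^5\cdot3^2$, respectively. Each is too small.

Now let $p=3$. Then (3.6) says that
$$\sum_{\mathfrak P\text{ odd}}c(\mathrm N\mathfrak P)\le\Delta:=\log(|D|^3N')+\kappa-8.79-0.6r_1 .$$
Here $\kappa=0.38$ if $\mathrm N\lambda=2$. If $\mathrm N\lambda=4$, then $\kappa=2.14$ in the tame case and $\kappa=1.50$ otherwise. For real $K$ we have $r_1\ge2$. If $D=12$ or $21$ and $N'$ is an odd prime, then $\mathrm Na<0$ and $r_1=4$. One finds that $\Delta<0$, except possibly in the cases of Table 2. In each of them, the primes in the last column violate the inequality.

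| $(D,N')$ | $\Delta<$ | Norms of some primes of $E$ |
|---|---|---|
| $(-3,49)$ | 0.54 | 7, 7, 7, 7 |
| $(-3,57)$, $(13,3)$, $(21,3)$ | 0.69 | 3, 3 |
| $(5,44)$ | 0.13 | 11, 11 |
| $(-3,61)$ | 0.12 | 7 |
| $(-3,67)$ | 0.22 | 3 or 7 |
| $(5,59)$, $a=-8-\sqrt5$ | 0.42 | 5 |
| $(21,1)$, $a=-1$ | 0.65 | 3 |
| $(21,1)$, $a=-3$ | 1.29 | 3, 5, 5 |
| $(21,5)$ | 1.06 | 5, 5, and one more of norm 3, 5 or 7 |

TABLE 2. Small primes in $E$

These primes arise as follows. In the first three rows they lie over divisors of $a$. For $(5,59)$ and $(21,1)$ they lie over primes inert in $F$. For $(-3,61)$, the element $a=\pm(7+2\sqrt{-3})$ has residues $4$ and $-4$ at the two primes over $7$, so one of these primes is inert.

For $(-3,67)$, the prime $(\sqrt{-3})$ is inert if $a=8+\sqrt{-3}$. If $a=-8-\sqrt{-3}$, then $2$ ramifies in $F/K$, and $\sqrt{-3}+\sqrt a$ has absolute norm $28$. So $F$ has a prime of norm $7$ whose square is principal. This prime splits completely in $L/F$, which is unramified of odd degree.

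For $(21,5)$, two primes lie over $(a)$. Consider the product of the quadratic characters at the prime over $3$, the prime over $7$, and the other prime over $5$. It equals $1$ on the classes $-1$ and $-3$, and equals $-1$ on $(1+\sqrt{21})/2$. Hence one of those three primes is inert in $F$.

It remains to treat $p>3$ outside the tame case. Keep $a$ and $\mathfrak f$ fixed, and count only the primes over $2$ and those exhibited above. Their number does not decrease with $p$, nor does $r_1$. When $p$ increases by $2$, the left side of (3.6) increases by $\log(D^2\mathrm N\mathfrak f)$. The right side increases by at least $10.05$, and by a further $c(\mathrm N\lambda)$ if a prime over $2$ ramifies in $F$. If none ramifies, then $\log(D^2\mathrm N\mathfrak f)\le\log X<9$. Otherwise it is at most $\log 16X$, which is less than $10.48$ for $\mathrm N\lambda=4$ and less than $10.88$ for $\mathrm N\lambda=2$. So the inequality, having failed for $p=3$, fails for all $p$. ∎

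**Proof of Proposition 3.1.** Let $L$ be a counterexample of least degree, with group $G$. Every proper quotient of $G$ is a $2$-group. So $G$ has a unique minimal normal subgroup $M$, and $M$ is not a $2$-group. Let $P$ be a $2$-Sylow subgroup, and write $|P|=b$ and $|G|=mb$. Let $\mathcal I$ be an inertia group over $2$, with wild part of order $w$.

*Suppose that $M$ is abelian.* Then $M\simeq\mathbb F_p^r$ and $G=M\rtimes P$, with $P$ acting faithfully and irreducibly. If $P$ were abelian it would be cyclic, and so of order at most $2$ by Lemma 3.2. Lemma 3.9 excludes this. Thus $P$ is non-abelian and $r$ is even.

We claim that $s\ge3/b$, and that $s\ge4/b$ if $e=1$. If $\mathcal I$ is a $2$-group, this follows from Lemma 2.3(c). Otherwise wild inertia, which we may take inside $P$, centralizes $\mathcal I\cap M\ne1$. Non-trivial central elements of $P$ fix no non-zero vector of $M$. So wild inertia meets the centre of $P$ trivially. Hence $w\le b/4$, and Lemma 2.3(b) proves the claim.

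We also have $m^2\ge9b$. Indeed, let $\beta$ be the $2$-part of $|\mathrm{GL}_2(\mathbb F_p)|$. Then $\beta=16$ for $p=3$, and $\beta\le2(p-1)^2$ for $p\ge5$. The $2$-part of $|\mathrm{GL}_r(\mathbb F_p)|$ is at most $\frac12(2\beta)^{r/2}$. So $b/m^2\le\frac12(2\beta/p^4)^{r/2}\le\frac19$ unless $m=9$. If $m=9$, then $P$ lies in a semidihedral group of order $16$ and is generated by involutions, so $b=8$. Note that $b\ge16$ therefore implies $m\ge25$.

*Suppose that $M$ is non-abelian.* Then $M$ is a power of a simple group and $G\subset\mathrm{Aut}(M)$. If $M=A_5$ or $\mathrm{PSL}_2(7)$ and $\mathcal I$ is not a $2$-group, then $w\le2$ or $\mathcal I\simeq A_4$. So Lemma 2.3 gives $s\ge1/2$ for $G=A_5$, and $s\ge3/b$ for $G=S_5$, $\mathrm{PSL}_2(7)$, $\mathrm{PGL}_2(7)$. If $M=A_6$, put $j=[G:M]\le4$. The $2$-Sylow subgroups of $A_6$ are self-normalizing, so $w\le4j$ unless $\mathcal I$ is a $2$-group. In either case $s\ge1/(4j)$.

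*Unstarred pairs.* Here $X\le976$, and $X\le725$ if $e=1$. Since $(\pi\exp\gamma)^4>980$, (3.4) and (3.7) give
$$s\log2+\tfrac14\log(980/X)<6.8605\,(2|G|)^{-2/3}.$$
Hence $s^3|G|^2<243$ and $|G|<275000$. Moreover, $|G|\le434$ if $e=1$.

If $s\ge3/b$, the first inequality gives $m^2<9b$. This excludes abelian $M$, and also $S_5$, $\mathrm{PSL}_2(7)$ and $\mathrm{PGL}_2(7)$. For $G=A_5$ we have $s^3|G|^2\ge450$, and for $M=A_6$ we have $s^3|G|^2\ge2025/j>243$. This finishes the case $e=1$.

If $e=2$, then $s>3/(2b)$. So $m^2<72b$, whence $m^3<72|G|$ and $m\le270$. By the list of simple groups [At], the remaining candidates for $M$ are
$$\mathrm{PSL}_2(8),\quad\mathrm{PSL}_2(17),\quad\mathrm{PSL}_2(11),\quad\mathrm{PSU}_3(3),\quad A_5^2,\quad\mathrm{PSL}_2(16).$$
They have $m=63,153,165,189,225,255$ and $b\le8,32,8,64,128,64$, respectively. None satisfies $m^2<72b$.

*Starred pairs other than $(12,23)$.* Here $4X^{1/4}<27.42$, and $4X^{1/4}<25.24$ if $e=2$. By (3.8), admissible fields have absolute degree less than $720$. If $M$ is non-abelian, then $[L(\sqrt\Sigma):\mathbb Q]\ge2|\Sigma||M|\ge960$. If $M$ is abelian and $b\ge16$, then $[L:\mathbb Q]\ge800$. If $M$ is abelian and $b=8$, our bounds on $s$ give $\delta_L<19.5$, while $[L:\mathbb Q]\ge144$. Each case contradicts (3.8).

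*The pair $(12,23)$.* Here $4X^{1/4}<30.35$, so admissible fields have absolute degree less than $2400$. The field $K_0=K\big(i,\sqrt{-13-8\sqrt3}\big)$ is admissible and unramified at $\lambda$. So $LK_0$ has the same $s$ as $L$.

If $M$ is non-abelian, then $16|M|<2400$, so $M=A_5$ and $s\ge3/8$. Then $LK_0$ has degree at least $480$ and root discriminant less than $23.5$.

Let $M$ be abelian, so that $b\le32$. If $b=32$ or $16$, then $L$ has degree at least $1600$ or $800$, and $\delta_L<28.5$ or $26.7$, respectively. If $b=8$ and $K_0\not\subset L$, then $LK_0$ has degree at least $288$ and root discriminant less than $23.5$. If $b=8$ and $K_0\subset L$, the image of $\mathcal I$ in $P$ is central, so $|\mathcal I|\le2$ or $w=1$. Then $s\ge1$ and $\delta_L<16$, while $[L:\mathbb Q]\ge144$. Again each case contradicts (3.8). ∎

We need one more property of admissible $2$-extensions.

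**Proposition 3.10.** *Suppose $N$ is odd. Let $L/K$ be an admissible $2$-extension with group $\Gamma$, and let $\mathcal I$ be an inertia group over $\lambda$. Then $[\Gamma:\mathcal I]\le\iota$, where $\iota=4$ for*
$$(D,N)=(-4,49),\ (12,23),\ (21,3),\ (21,5),$$
*and $\iota=2$ otherwise.*

**Proof.** We may assume $L\supset K(\sqrt\Sigma)$. If the pair is not exceptional in Lemma 3.3, the decomposition group lies in no subgroup of index $2$, so it equals $\Gamma$. Then $\Gamma/\mathcal I$ is cyclic, and has order at most $2$ by Lemma 3.2.

In the exceptional cases, let $a$ generate the kernel. Put $H=K(\sqrt a)$ and $\Gamma'=\mathrm{Gal}(L/H)$. The prime $\lambda$ splits in $H$. We fix one factor $\lambda'$, so that $H_{\lambda'}=K_\lambda$, and take $\mathcal I$ over it.

The class number of $H$ is odd, by the ambiguous class number formula. Indeed, view $H$ as a quadratic extension of $\mathbb Q(\sqrt{-3})$, $\mathbb Q(i)$ or $\mathbb Q(\sqrt3)$. Either one place ramifies, or two places ramify and $-1$ is not a norm.

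Let $\Sigma'$ be the group of square classes of $H$ with even valuation at every prime, except possibly over primes of $\mathfrak n$ unramified in $H$. By (L1)–(L3), every quadratic subextension of $L/H$ comes from $\Sigma'$. The exception arises only for $(21,3)$ and $(21,5)$, where $\mathfrak n$ is inert in $H$. The unit theorem gives the dimension of $\Sigma'$, and Table 3 lists that many elements. The congruences are taken in $H_{\lambda'}$, for a suitable choice of $\lambda'$, and follow from Hensel's lemma.

| $(D,N)$ | Elements of $\Sigma'$ |
|---|---|
| $(-3,25)$, $(5,9)$ | $-1$, $(1+\sqrt5)/2$ |
| $(-3,49)$, $(21,1)$ | $-1$, $2+\sqrt{-3}$ |
| $(-3,57)$ | $-1$, $\sqrt{-3}$ |
| $(-4,41)$ | $i$, a root $\equiv-1+6i \pmod 8$ of $x^2-(1+3i)x-i$ |
| $(-4,49)$ | $i$, a root $\equiv4+i\pmod 8$ of $x^2-(3-3i)x-i$ |
| $(12,23)$ | $-1$, $2+\sqrt3$, a root $\equiv3-2\sqrt3\pmod 8$ of $x^2+(1-\sqrt3)x+2+\sqrt3$ |
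| $(21,3)$ | $-1$, $2+\sqrt{-3}$, $(3+\sqrt{21})/2$ |
| $(21,5)$ | $-1$, $2+\sqrt{-3}$, $(1+\sqrt{21})/2$ |

TABLE 3. Square classes in $H$

In each row the elements are independent in $H_{\lambda'}^\times/H_{\lambda'}^{\times2}$. For $(-4,49)$, this is because $4+i=i(1-4i)$ and $1-4i$ is the unramified non-square class. In the other rows it follows by taking norms to $\mathbb Q_2$ modulo $8$, together with (S1) and (S2). So the elements form a basis of $\Sigma'$, and $\Gamma'$ is the decomposition group.

In the first four rows, no non-trivial class is unramified at $\lambda'$. For the first three this follows from (S1). In the fourth, the unramified classes $1$ and $5$ have square norm, whereas $-1+6i$ has norm $37$. Hence $\mathcal I=\Gamma'$ in these rows.

In the other rows, it suffices to show that the cyclic group $\Gamma'/\mathcal I$ is generated by images of involutions. For $(-4,49)$, take a generator $\sigma$ of inertia at $7$, and an element $\tau$ of the ramification group $\mathcal I^3$ that moves $\sqrt i$. These involutions generate $\mathrm{Gal}(K(\sqrt\Sigma)/K)$, and hence $\Gamma$. So $\Gamma'=\langle\tau,\sigma\tau\sigma\rangle$. For $(12,23)$, the prime $\lambda'$ is inert in $H(i)$, so complex conjugation at a real place of $H$ generates $\Gamma'/\mathcal I$. For $D=21$, the field $H$ is totally complex with odd class number, so $\Gamma'$ is generated by its inertia groups. These are elementary abelian, by (L2) and Lemma 2.3(c). ∎

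## 4. Non-existence theorems

Let $A/K$ be a $K$-simple semistable abelian variety, and let $\mathfrak n$ be the product of its bad primes. Assume that $(K,\mathfrak n)$ is listed, and assume GRH if it is starred. Put $V=\mathbb T_2(A)\otimes\mathbb Q_2$.

Inertia at an odd prime acts on $V$ through a procyclic group whose elements satisfy $(\sigma-1)^2=0$ [Gr]. Together with Lemma 2.1 and Fontaine's bound, this shows that $K(A[2])$ is admissible. By Proposition 3.1, $G_K$ acts on $V$ through a pro-$2$ group.

At a good prime over $2$, every finite subquotient of a power of $\mathbb T_2(A)$ has a finite flat model, obtained by schematic closure. If $A$ has good reduction at $\lambda$, let $V^0\subset V$ correspond to the connected part of its $2$-divisible group. Inertia at $\lambda$ acts trivially on $V/V^0$.

By Faltings [Fa], $V$ is semisimple with commutant $\mathrm{End}_K(A)\otimes\mathbb Q_2$. In what follows, $U$ denotes any irreducible subrepresentation of $V$.

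**Lemma 4.1.** (a) *For each $\mathfrak p\mid\mathfrak n$, the decomposition group at $\mathfrak p$ acts reducibly on $U$. If $\mathfrak p$ is odd, inertia acts non-trivially on $U$.*

(b) *If $N$ is odd, the image of $G_K$ in $\mathrm{GL}(U)$ is non-abelian.*

**Proof.** Let $Z$ be the centre of $\mathrm{End}_K(A)\otimes\mathbb Q$. The isotypic components of $V$ correspond to the factors of $Z\otimes\mathbb Q_2$. Let $V^t\subset V$ be the toric part at $\mathfrak p$. The field $Z$ acts on the rational character group of the torus, so $V^t$, like $V$, is free over $Z\otimes\mathbb Q_2$. Hence $V^t$ meets each isotypic component in a proper non-zero subspace. As $V^t$ is stable under the commutant, it also meets $U$ in a proper non-zero subspace. For odd $\mathfrak p$ we have $V^t=(\sigma-1)V$, where $\sigma$ generates inertia [Gr]. This proves (a), and also (b) when $\mathfrak n\neq(1)$.

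If $\mathfrak n=(1)$, then $K$ is real by [Fo]. A Hodge–Tate character of a totally real field is an integral power of the cyclotomic character times a character of finite order [Se2, Ch. III]. By Weil's theorem on Frobenius eigenvalues, no such character occurs in $V\otimes\bar{\mathbb Q}_2$. ∎

Let $T=U\cap\mathbb T_2(A)$, and let $R\subset\mathrm{End}(T)$ be the $\mathbb Z_2$-span of the image of $G_K$. It is a local ring with residue field $\mathbb F_2$. Write $\mathfrak m$ for its maximal ideal. The map $g\mapsto g-1$ is a surjective homomorphism
$$G_K\to\mathfrak m/(\mathfrak m^2+2R).$$
Let $\Sigma_U\subset K^\times/K^{\times2}$ be the subgroup corresponding to it by Kummer theory. Let $\Sigma^-\subset\Sigma$ consist of the classes $a$ for which $K_\lambda(\sqrt a)$ has conductor exponent less than $2e$.

**Lemma 4.2.** (a) *$\Sigma_U\subset\Sigma$. If $N$ is odd and $U\subset V^0$, then $\Sigma_U\subset\Sigma^-$.*

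(b) *For $\mathfrak p\mid\mathfrak n$, the map $\Sigma_U\to K_{\mathfrak p}^\times/K_{\mathfrak p}^{\times2}$ is not injective.*

(c) *If $N$ is odd, then $|\Sigma_U|>2$.*

**Proof.** Each non-trivial $a\in\Sigma_U$ corresponds to a quotient $\mathbb F_2[\epsilon]/(\epsilon^2)$ of $R$. Under left multiplication, this is a Galois module of order $4$ with field of points $K(\sqrt a)$. It is a subquotient of $\mathrm{End}(T)\simeq T^{\dim U}$. It is therefore unramified at good odd primes, and has a finite flat model at good primes over $2$. The model at $\lambda$ can be taken connected if $U\subset V^0$. Now (a) follows from Fontaine's bound and Lemma 2.4.

By Nakayama's lemma, elements of $G_K$ whose images generate $\mathfrak m/(\mathfrak m^2+2R)$ generate $R$ as a $\mathbb Z_2$-algebra. If (b) failed, the decomposition group at $\mathfrak p$ would generate $R$, and so act irreducibly on $U$. If (c) failed, $R$ would be commutative. Both contradict Lemma 4.1. ∎

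**Lemma 4.3.** *Suppose $N$ is odd. Let $\eta$ be a character of $G_K$ of order at most $2$, unramified at all finite primes. Let $U_1,\dots,U_r$ be pairwise non-isomorphic irreducible constituents of $(V\oplus\mathbb Q_2)\otimes(1\oplus\eta)$. If each $U_j$ carries a non-zero linear form $\phi_j$ invariant under inertia at $\lambda$, then $\sum\dim U_j\le\iota$.*

**Proof.** Let $\Lambda$ be the $\mathbb Z_2[G_K]$-module generated by $\phi=(\phi_1,\dots,\phi_r)$. The $U_j^*$ are irreducible and pairwise non-isomorphic, so $\Lambda$ is a lattice of full rank in $\bigoplus U_j^*$. Its dual embeds in a sum of copies of $\mathbb T_2(A)$, $\mathbb Z_2$ and their twists by $\eta$. Hence $\Lambda/2\Lambda$ cuts out an admissible $2$-extension, say with group $\Gamma$. The image of $\phi$ generates $\Lambda/2\Lambda$ and is fixed by an inertia group $\mathcal I$ over $\lambda$. So $\dim\Lambda/2\Lambda\le[\Gamma:\mathcal I]$, and Proposition 3.10 applies. ∎

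**Theorem 4.4.** *Let $K$ be a quadratic field of discriminant $D$, and let $\mathfrak n$ be a squarefree ideal of norm $N$. Suppose that $D=-3$ and $N<73$, or that $D=-4$ and $N<65$, or that $(D,N)$ appears in Table 1. For the starred entries, assume GRH. Then there is no non-zero semistable abelian variety over $K$ with good reduction outside $\mathfrak n$.*

**Proof.** Pass to a simple factor $A$ and shrink $\mathfrak n$, so that we are in the situation above. If $N$ is even, then $\lambda\mid\mathfrak n$, and $\Sigma$ injects at $\lambda$ by Lemma 3.3. This contradicts Lemma 4.2(b). So $N$ is odd.

We claim that no $U$ lies in $V^0$. By Lemma 4.2, it suffices to show that $\Sigma^-$ either has order at most $2$ or injects at some prime of $\mathfrak n$.

- If $e=1$, then $\Sigma^-$ consists of the classes unramified at $\lambda$. By Lemma 3.3 and (S1), it has order at most $2$ except for $(21,3)$. In that case it is generated by $-3$ and a generator of $\mathfrak n$, and $\mathfrak n$ is inert in $K(\sqrt{-3})$.
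- If $D=8$ or $12$, then by (S2), $\Sigma^-$ is generated by $-1$ and a generator of $\mathfrak n$ congruent to $1$ modulo $2$. It has order $2$ if $\mathfrak n=(1)$. Otherwise $\mathfrak n$ is a prime of norm $3$ modulo $4$, at which $\Sigma^-$ injects.
- If $D=-4$, then $\Sigma^-$ has order at most $2$ unless $N=25$ or $45$. In those cases it is $\langle1+2i,1-2i\rangle$ or $\langle1+2i,3\rangle$, and it injects at $(1+2i)$.

This proves the claim. So every $U$ has a non-zero quotient on which inertia at $\lambda$ acts trivially. Lemma 4.3, applied to $U$ and the trivial representation, gives $\dim U+1\le\iota$. Since $\dim U\ge2$ by Lemma 4.1(b), only the four pairs with $\iota=4$ remain.

For $(12,23)$, let $\eta$ be the character of $K(i)/K$. For $(21,3)$ and $(21,5)$, let it be the character of $K(\sqrt{-3})/K$. Applying Lemma 4.3 to the distinct members of $1,\eta,U,U\otimes\eta$, we find that $\dim U=2$ and $U\simeq U\otimes\eta$. The restriction of $U$ to $\ker\eta$ is then semisimple with non-scalar commutant, so its image contains no non-trivial unipotent element. But $\ker\eta$ contains inertia at $\mathfrak n$. This contradicts Lemma 4.1(a).

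We are left with $K=\mathbb Q(i)$ and $\mathfrak n=(7)$. Lemma 4.3 shows that $V\simeq U^d$ with $\dim U=2$ or $3$. Being non-abelian of prime dimension, $U$ is absolutely irreducible. So the division algebra $\mathrm{End}_K(A)\otimes\mathbb Q$ has dimension $d^2$. It acts on the rational character group of the torus at $7$, whose dimension is positive and at most $\dim A\le3d/2$. Hence $d=1$, and $A$ is an elliptic curve. It is ordinary at $\lambda$ because $V\ne V^0$. It has a rational point of order $2$ because $K(A[2])$ is a $2$-extension.

Write $A$ as $y^2=x(x^2+a_2x+a_4)$, and put $h=256a_4/(a_2^2-4a_4)$. Then
$$j(A)=\frac{(h+256)^3}{h^2},\qquad h+64=\frac{64a_2^2}{a_2^2-4a_4}.$$
Since $j(A)$ is a unit at $\lambda$, either $h$ or $4096/h$ is a unit there. Passing to the $2$-isogenous curve interchanges these two numbers, so we may assume that $h$ is a unit at $\lambda$. At odd good primes, $h$ is a unit and $h+64$ has even valuation. Since $j(A)$ is not integral at $7$, we conclude that $h$ is a unit times $7^{\pm n}$ with $n\ge1$.

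Removing a unit and a power of $7$ from $h+64$ leaves $\alpha+64u\beta$, where $u^4=1$ and $\{\alpha,\beta\}=\{1,7^n\}$. This number is a unit times a square. It is a square in $K_\lambda$, whereas $\pm i$ are not. Therefore
$$z^2=\alpha+64u\beta\qquad\text{for some }z=x+yi\in\mathbb Z[i].$$

Suppose $u=\pm i$. Then $x^2-y^2=\alpha$ and $xy=\pm32\beta$. This is impossible for $\alpha=1$, and for $\beta=1$ it forces $7^n=1023$.

Suppose $u=\pm1$, say $u=u_0^2$. If $\beta=1$, then $z-8u_0$ and $z+8u_0$ are coprime with product $7^n$. One of them is a unit, so $|7^n-16|\le1$. If $\alpha=1$, then $z\in\mathbb Z$, and the consecutive integers $(z\pm1)/2$ have product $16\cdot7^n$. Again $|7^n-16|\le1$. No such $n$ exists. ∎

## 5. Sharpness

Let $\omega$ be a primitive cube root of unity. The curve
$$y^2+(1-\omega)xy+y=x^3+x^2$$
has discriminant $-1-9\omega$, a prime of norm $73$. The curve
$$y^2+(3+i)xy+iy=x^3$$
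has discriminant $-i(2+i)^2(2-3i)$, which is prime to $c_4=(3+i)(18+2i)$. Both curves are therefore semistable, with conductors of norm $73$ and $65$; compare the tables of [Cr]. So the two imaginary bounds cannot be raised. For real fields we have the following unconditional converse.

**Theorem 5.1.** *Let $K$ be real quadratic and let $\mathfrak n$ be squarefree. If $(D,N)$ does not appear in Table 1, there is a non-zero semistable abelian variety over $K$ with good reduction outside $\mathfrak n$.*

**Proof.** Suppose first that $D>21$. Here we use a well-known construction of Shimura. Let $\chi$ be the character of $K$, let $\nu$ be the number of primes dividing $D$, and put $\psi=D\prod_{q\mid D}(1+1/q)$. By [CO],
$$\dim S_2(\Gamma_0(D),\chi)=\frac\psi{12}-2^{\nu-1}-\frac14\sum_{x^2+1\equiv0}\chi(x)-\frac13\sum_{x^2+x+1\equiv0}\chi(x)\ \ge\ \frac{\psi-13\cdot2^\nu}{12},$$
with congruences modulo $D$. The last expression is positive unless $D=24$, $28$ or $33$, and in those three cases the dimension is $2$. For a newform in this space, inertia at $q\mid D$ acts on the $\ell$-adic representations, $\ell\ne q$, through $1\oplus\chi$ [Cy]. The associated abelian variety thus has everywhere good reduction over $K$.

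Now let $D=5,8,12,13,17$ or $21$. Let $B/K$ be the totally definite quaternion algebra unramified at all finite primes. Its maximal orders have class number $1,1,2,1,1,2$, respectively [KV], which is the narrow class number $h^+$ of $K$.

There is a maximal order $\mathcal O$ such that $|\mathcal O^\times/\mathcal O_K^\times|$ divides
$$W=60,\ 24,\ 24,\ 12,\ 6,\ 12,$$
respectively. When the class number is one, this is Eichler's mass formula. For $D=12$ and $21$, take $\mathcal O$ containing the Hurwitz units. The group is then $A_4$ or $S_4$, and $S_4$ requires that $2$ ramify in $K$.

The ideal classes of an Eichler order of level $\mathfrak n$ in $\mathcal O$ that lie over the trivial class of $\mathcal O$ correspond to the orbits of $\mathcal O^\times$ on $\mathbb P^1(\mathcal O_K/\mathfrak n)$. Suppose that $\prod_{\mathfrak p\mid\mathfrak n}(\mathrm N\mathfrak p+1)$ does not divide $W$. Then there are at least two orbits, so the Eichler order has more than $h^+$ classes. The functions on the class set that factor through the reduced norm form a space of dimension $h^+$.

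By [JL], there is therefore a Hilbert newform of parallel weight $2$, trivial character and level $\mathfrak d\mid\mathfrak n$. The same count in level one shows that $\mathfrak d\ne(1)$. The form is special at each prime of $\mathfrak d$, so it occurs in the Jacobian of a Shimura curve over $K$. By [Cy], the $\ell$-adic Tate module of the corresponding factor is unramified outside $\ell\mathfrak d$ and has unipotent inertia at the primes of $\mathfrak d$, for $\ell$ prime to $\mathfrak d$. By [Gr], this factor is semistable with good reduction outside $\mathfrak n$.

The squarefree ideals for which $\prod(\mathrm N\mathfrak p+1)$ divides $W$ are those of Table 1, together with $(3\sqrt5)$ for $D=5$. For that ideal, the elliptic curve $X_0(15)$ is an example. ∎
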